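# Bootstrap percolation on the random graph $G_{n,p}$ with an arbitrary threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bootstrap percolation on $G_{n,p}$, $a$ vertices are active at the start, and any other vertex is activated once $r$ of its neighbours are active. Janson, Łuczak, Turova and Vallier found the critical value $a_c$ of $a$ for fixed $r$ and $n^{-1}\ll p\ll n^{-1/r}$, and left the case $r\to\infty$ open. We allow arbitrary $r=r(n)\ge2$ and $p=p(n)$. We determine when there is a sharp transition, its location, the width of its window, the limit law in the window, and the final size on either side. When the limit is Gaussian we find the leading error term, which is new also for fixed $r$. Finally, for fixed $r$ we show that the critical process takes order $a_c^{1/3}+\log\log n$ generations, which settles a conjecture of the same authors.

## 1. Introduction

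Consider a graph and an integer $r\ge2$. In bootstrap percolation with threshold $r$, some vertices, the *seeds*, are active at the outset and form generation 0. Generation $k+1$ consists of the inactive vertices with at least $r$ neighbours in generations $0,\dots,k$; these become active and stay so. We write $A^*$ for the final number of active vertices. The *number of generations* is the index of the last nonempty generation.

The process goes back to Chalupa, Leath and Reich [4]. On $G_{n,p}$, with $a$ seeds chosen independently of the graph, it was studied by Scalia-Tomba [18] for $p=c/n$, and in depth by Janson, Łuczak, Turova and Vallier [13]. Their main theorems assume that $r$ is fixed and $n^{-1}\ll p\ll n^{-1/r}$. They show that $A^*$ jumps from $O(a)$ to $n-o(n)$ as $a$ passes
$$a_c\sim\Big(1-\frac1r\Big)\Big(\frac{(r-1)!}{np^r}\Big)^{1/(r-1)},$$
with a Gaussian window of width of order $\sqrt{a_c}$. They pose the case $r\to\infty$ as an open problem. They also conjecture [13, Remark 4.3] that, under suitable conditions, the first process to make the jump takes order $a_c^{1/3}$ generations.

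Later work has sharpened the picture for fixed $r$. Kang and Makai [15] proved exponential bounds outside the window. Large deviations were studied by Angel and Kolesnik [2] and by Torrisi, Garetto and Leonardi [19]. Seeds chosen by inspecting the graph are treated in [1, 9], and the majority rule in [11]. Rodionov [17] has recently studied critical windows for random thresholds that vary between vertices. We know of no earlier treatment of a common threshold $r\to\infty$, of the error term in the window, or of the conjecture.

Here we remove the restrictions on $r$ and $p$. Theorem 3.1 gives the sharp transition whenever $n-r\to\infty$ and almost all vertices have degree at least $r$; the degree condition is necessary. (If $n-r$ is bounded, only boundedly many vertices can ever be activated.) The width of the window is in general not $\sqrt{a_c}$. It has order $(n/\log n)^{1/4}$ for $p=1/2$ and $r\sim n/4$, and it may be bounded, in which case the limit law is discrete. Theorem 3.5 gives the Gaussian law with its leading correction, and Theorem 3.6 settles the conjecture.

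We use the exploration process of [18, 13]. It leads to the minimum of an empirical process with drift, a problem that goes back to Daniels [5]. The idea that Brownian motion with parabolic drift governs the correction to such a minimum is due to Barbour [3] and to Daniels and Skyrme [6]. Dembo and Montanari [7] proved an expansion of this type for cores of random hypergraphs. The main new points here are estimates that are uniform in $r$ and $p$, and control of the walk near its minimum when the number of seeds is exactly critical.

Section 2 describes the exploration. The results are stated in Sections 3 and 4 and proved in Sections 5–10.

### 1.1. Notation

Throughout, $r=r(n)\ge2$, $p=p(n)\in(0,1)$ and $a=a(n)$. Limits are as $n\to\infty$, and w.h.p. means with probability tending to 1. We write $X_n=\Theta_p(x_n)$ if both $X_n/x_n$ and $x_n/X_n$ are tight. The standard normal distribution function and density are $\Phi$ and $\varphi$. The letters $c,C$ denote positive constants, which may depend on the number $\delta$ in Lemma 6.1 but not on $n,p,r,a$. We pass to subsequences when convenient.

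## 2. Reformulation as a walk

Let the vertices be $1,\dots,n$ and the seeds $n-a+1,\dots,n$, and put $m=n-a$. As in [13, Section 2], we process the active vertices one at a time. At each step we pick an unprocessed active vertex, by any rule depending on the past, and reveal its edges to the unprocessed vertices.

Let $Y_i$ be the step at which $i$ acquires its $r$th processed neighbour. After adding independent dummy trials, $Y_1,\dots,Y_n$ are independent and negative binomial, with mean $r/p$ and variance $r(1-p)/p^2$. Write
$$F(t)=\mathbb P(Y_1\le t)=\mathbb P(\operatorname{Bin}(t,p)\ge r),\qquad q(t)=1-F(t),$$
$$f(t)=F(t+1)-F(t)=\binom t{r-1}p^r(1-p)^{t-r+1},$$
with $f(t)=0$ for $t<r-1$. Let $S_m(t)=\#\{i\le m:Y_i\le t\}$ and $N_m(t)=m-S_m(t)$, and define for all integers $t\ge0$
$$Z_a(t)=a+S_m(t)-t=n-t-N_m(t).\tag{2.1}$$
While the process runs, this is the number of unprocessed active vertices, so
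$$A^*=\min\{t\ge0:Z_a(t)=0\}.\tag{2.2}$$
The walk $Z_a$ falls by at most 1 per step, and $Z_a-Z_{a-1}\in\{0,1\}$. If the oldest active vertex is always processed first, each iteration of $t\mapsto t+Z_a(t)$, starting from 0, processes one generation. We drop the subscripts $a$ and $m$ when they are clear.

The numbers of $Y_i$ in a nested family of intervals form a time-changed uniform empirical process, so the following standard facts apply to them. Part (i) is essentially [13, Lemma 7.3], and part (ii) goes back to [5].

**Lemma 2.1.** *Let $\mathcal E(x)$ be the number of points in $[0,x]$ among $M$ independent uniform points of $[0,1]$.*

(i) $\mathbb E\sup_{x\le x_0}|\mathcal E(x)-Mx|^2\le16Mx_0$.

(ii) $\mathbb P(\mathcal E(x)>\lambda Mx\text{ for some }x)\le1/\lambda$.

(iii) *If $1\ll L\ll M$, then $(\mathcal E(vL/M)-vL)/\sqrt L$, $v\ge0$, converges in distribution to Brownian motion, locally uniformly.*

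*Proof.* Doob's inequality for the martingale $(\mathcal E(x)-Mx)/(1-x)$ gives the bound $8Mx_0$ for $x_0\le1/2$. By symmetry the bound $8M$ holds for $x_0=1$. This proves (i). Part (ii) is Doob's inequality for the reverse martingale $\mathcal E(x)/(Mx)$.

For (iii), write $\mathcal E(x)=\Pi(x\Gamma)$ for $x<1$, where $\Pi$ is a unit Poisson process and $\Gamma=M+O_p(\sqrt M)$ is its $(M+1)$st point. Then $\mathcal E(x)-Mx=\Pi(x\Gamma)-x\Gamma+o_p(\sqrt L)$ for $x=O(L/M)$, and Donsker's theorem applies. ∎

## 3. Main results

### 3.1. Limits in probability

Define
$$s=\frac{\sqrt{r(1-p)}}p,\qquad y=\frac{n-r/p}{1+s},\qquad \mu=\frac{r-1}p,\qquad u=\lfloor\mu\rfloor,\qquad \Lambda=\frac{(n-u)f(u)}{q(u)}.$$
For fixed $r$, the condition $y\to\infty$ says that $np\to\infty$. In general it implies $\Lambda\to\infty$; see (6.2). When $\Lambda\ge1$, let
$$t_c=\min\{t\ge0:(n-t)f(t)\ge q(t)\}\le u,$$
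write $F_c=F(t_c)$ and $q_c=q(t_c)$, and define
$$m_c=\frac{n-t_c}{q_c},\qquad a_c=n-m_c,\qquad \sigma^2=\frac{m_cF_c}{q_c},\qquad \ell=\frac{t_c-r+1}{r-1-pt_c}.$$
Equivalently, $a_c=\max_{t\le u}(t-nF(t))/q(t)$. For fixed $r$ this is the critical value used in [15], a binomial version of $a_c^*$ in [13]. We shall see that $q_c\ge1/2$, and that $1+\ell\asymp1+\sigma^2$ when $\liminf\Lambda>1$.

**Theorem 3.1.** *Suppose that $y\to\infty$, and let $b=(n-a)q(n-1)$.*

(i) *If $(a-a_c)/(1+\sigma)\to-\infty$, then $A^*\le t_c$ w.h.p., and $A^*-a=O_p(1+\sigma^2)=o_p(n-a)$. If also $r\to\infty$, $\sigma\to\infty$ and $(a_c-a)/\sigma^2\to z\in[0,\infty]$, then $(A^*-a)/\sigma^2$ converges in probability to the root $\theta\in[0,1]$ of $\theta e^{-\theta}=e^{-1-z}$.*

(ii) *If $(a-a_c)/(1+\sigma)\to+\infty$ and $a<n$, then $n-A^*=o_p(n-a)$. More precisely, $n-A^*=(1+o_p(1))b$ if $b\to\infty$, and $n-A^*\xrightarrow{d}\operatorname{Po}(\beta)$ if $b\to\beta<\infty$. In particular, $A^*=n$ w.h.p. if and only if $b\to0$.*

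(iii) *For any $a$ and any $\omega\to\infty$, w.h.p. either $A^*\le u$ and $A^*-a\le\omega(1+\sigma^2)$, or $A^*>u$ and $n-A^*\le\omega b$.*

**Remark 3.2.** The hypothesis is necessary for (ii). Suppose that $n-r\to\infty$ and $y$ is bounded above. Since $n-r=ps^2+y(1+s)$, we have $s\to\infty$. Along a subsequence, $(Y_1-r/p)/s$ then converges to a normal or standardized gamma law, so $q(n-1)$ is bounded away from 0. But $q(n-1)$ is the probability that a vertex has degree less than $r$. Hence $\mathbb E(n-A^*)\ge c(n-a)$ for every $a$.

The parameters have the following asymptotics. For real $t\in[r-1,\mu]$ let
$$I(t)=(r-1)\log\frac{r-1}{tp}+(t-r+1)\log\frac{t-r+1}{t(1-p)}.$$

**Proposition 3.3.** *Suppose that $y\to\infty$.*

(i) *If $r$ is fixed and $p\ll n^{-1/r}$, then $t_c\sim((r-1)!/(np^r))^{1/(r-1)}$, $a_c\sim(1-1/r)t_c$, $\sigma^2\sim t_c/r$ and $\ell\sim t_c/(r-1)$.*

(ii) *If $r\to\infty$, then $a_c\sim t_c\sim t^\circ$, where $t^\circ$ is the least $t\in[r-1,\mu]$ with $I(t)\le\log(np)$. If also $\sigma\to\infty$, then $\sigma^2\sim\ell=o(a_c)$.*

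(iii) *If $\log y=o(r(1-p))$, then $r/p-a_c\sim s\sqrt{2\log y}$ and $\sigma^2\sim s/\sqrt{2\log y}\to\infty$.*

**Example 3.4.** Suppose that $y\to\infty$, $r\to\infty$, $p\to0$ and $\log(np)/r\to\gamma<\infty$. Then $a_c\sim\lambda r/p$, where $\lambda\in(0,1]$ solves $\lambda-1-\log\lambda=\gamma$.

If instead $p=1/2$ and $r\sim\alpha n$ with $0<\alpha<1/2$, then
$$a_c=2r-(1+o(1))\sqrt{2r\log n},\qquad \sigma\sim(2r/\log n)^{1/4}.$$

### 3.2. Gaussian limits

Add the seeds one at a time to a fixed realization of the graph, and let $A_0$ be the least $a$ for which $A^*>u$. Thus $\mathbb P(A_0\le a)=\mathbb P(A^*>u)$. In the range of [13], this $A_0$ agrees w.h.p. with the critical number of seeds defined there; see Section 9.3.

Let $B$ be a two-sided standard Brownian motion, and put
$$X(v)=B(v)+v^2/2,\qquad \kappa=-\mathbb E\min_{v\in\mathbb R}X(v).$$
It is known that $\kappa=0.996\ldots$ [6, 12]. The hypothesis on $\Lambda$ in the next theorem is weaker than $y\to\infty$.

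**Theorem 3.5.** *Suppose that $\liminf\Lambda>1$ and $\sigma\to\infty$. Then, uniformly in $a$, with $x=(a-a_c)/\sigma$,*
$$\mathbb P(A^*>u)=\Phi(x)-\frac{\kappa\,\ell^{1/3}}{q_c\,\sigma}\,\varphi(x)+o(\sigma^{-1/3}).$$
*In particular, $(A_0-a_c)/\sigma\xrightarrow dN(0,1)$, the Kolmogorov distance has exact order $\sigma^{-1/3}$, and the median of $A_0$ is $a_c+(\kappa+o(1))\ell^{1/3}/q_c$.*

For $r=2$ and $n^{-1}\ll p\ll n^{-1/2}$, the median is thus $a_c+(\kappa+o(1))(2a_c)^{1/3}$.

### 3.3. The number of generations

Let $\tau$ be the number of generations with exactly $A_0$ seeds, and $\tau_-$ the number with $A_0-1$ seeds. Let $\tau_+$ be the number of generations when we start from the final set of the latter process together with the last seed. By monotonicity,
$$\tau_+\le\tau\le\tau_-+\tau_+.\tag{3.1}$$
The process $X$ almost surely has a unique minimum point $v_*$ [16, Lemma 2.6]. Put
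$$\mathcal I_-=\int_{-\infty}^{v_*}\frac{dv}{X(v)-X(v_*)},\qquad \mathcal I_+=\int_{v_*}^{\infty}\frac{dv}{X(v)-X(v_*)}.$$

**Theorem 3.6.** (i) *If $y\to\infty$ and $\ell\gg\log^3n$, then $\ell^{-1/3}(\tau_-,\tau_+)\xrightarrow d(\mathcal I_-,\mathcal I_+)$. Both limits are almost surely positive and finite, so $\tau=\Theta_p(\ell^{1/3})$.*

(ii) *If $r$ is fixed and $n^{-1}\ll p\ll n^{-1/r}$, then $\tau=\Theta_p(a_c^{1/3}+\log\log n)$.*

Hence the conjecture of [13] holds precisely when $\log\log n=O(a_c^{1/3})$. We do not obtain a limit law for $\tau$ itself.

## 4. Boundary cases

We first treat bounded windows. The convergence assumed in the next theorem always holds along subsequences.

**Theorem 4.1.** *Suppose that $y\to\infty$, $\sigma=O(1)$, and $m_cf(t_c+j)\to\lambda_j\in[0,\infty]$ for every $j\in\mathbb Z$. Let $\xi_j\sim\operatorname{Po}(\lambda_j)$ be independent, with $\operatorname{Po}(\infty)=\infty$. Then*
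$$A_0-t_c\xrightarrow d1+\sup_{j\in\mathbb Z}\Big(j-\sum_{i<j}\xi_i\Big).$$
*If $r\to\infty$ and $\ell\to\ell_*>0$, then $\lambda_j=\lambda_0(1+1/\ell_*)^j$. If $r\to\infty$ and $\ell\to0$, the limit is supported on at most two consecutive integers.*

For fixed $r$ and $p\sim cn^{-1/r}$ this gives the law found in [13, Theorem 5.6 and Remark 5.7].

It remains to consider $y\not\to\infty$, with $n-r\to\infty$. If $y\to-\infty$, then $F(n)\to0$ by Chebyshev's inequality, so $A^*-a=o_p(n-a)$ for every $a<n$. If $y$ and $r$ are bounded, then $np=O(1)$. This case is treated in [18] and [13, Section 5], where the condition $\lim np>c_c(r)$ for a jump is the same as $\lim\Lambda>1$. The remaining case is the following.

**Theorem 4.2.** *Suppose that $r\to\infty$, $n-r\to\infty$, $y\to y_0\in\mathbb R$ and $(n-a)/s\to z\in(0,\infty)$. Let $v(z)$ be the largest root of $v=z\Phi(v-y_0)$. Then $\Lambda\to y_0\sqrt{2/\pi}$, and the following hold.*

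(i) *If $y_0\le\sqrt{\pi/2}$, then $v(\cdot)$ is continuous and $(n-A^*)/s\xrightarrow pv(z)$.*

(ii) *If $y_0>\sqrt{\pi/2}$, then $v(\cdot)$ has exactly one jump, at $z_c=\lim m_c/s$, and $(n-A^*)/s\xrightarrow pv(z)$ for $z\ne z_c$. Moreover $\sigma^2\asymp s\to\infty$, so Theorem 3.5 describes the window.*

Thus a macroscopic jump occurs exactly when $\Lambda$ stays bounded away from 1 from above. When $\Lambda\to1$ we prove only the law of large numbers.

## 5. Overview of the proofs

At $a=a_c$, the mean of the walk is convex on $[0,u]$ and vanishes at $t_c$. Near that point it is close to $(t-t_c)^2/(2\ell)$, for all $r$ and $p$ with $\ell$ large. Section 6 proves uniform estimates to this effect.

The value $Z(t_c)$ fluctuates on the scale $\sigma$, which gives Theorem 3.1. Given $Z(t_c)$, the walk dips by a further amount of order $\ell^{1/3}$, over times of order $\ell^{2/3}$. This dip produces the correction in Theorem 3.5.

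With exactly $A_0$ seeds, the generations near $t_c$ have size of order $\ell^{1/3}$, so about $\ell^{1/3}$ of them are needed. The main task in Section 9 is to exclude a long run of much smaller generations.

## 6. The mean of the walk

For $t\ge r$,
$$\frac{f(t)}{f(t-1)}=1+\frac{r-1-pt}{t-r+1}.\tag{6.1}$$
The ratio decreases in $t$. So $f$ is log-concave, increases up to $u$, and decreases afterwards. We also have
$$q(u)\ge\tfrac12,\qquad F(u+1)>\tfrac14,\qquad f(u)\ge\frac3{16(1+s)},\qquad 0\le\frac rp-u\le2+s.\tag{6.2}$$
The first bound holds because $\operatorname{Bin}(k,p)$ has a median at most $\lceil kp\rceil$ [14]. The second holds because $\mathbb P(\operatorname{Bin}(k,p)\ge kp)>1/4$ when $kp>1$ [10]. The third follows from $\mathbb P(|Y_1-r/p|\le2s)\ge3/4$, and the last from $1/p\le1+s$. In particular, $\Lambda\ge3y/16$ when $y>0$.

Assume $\Lambda\ge1$, and put
$$w=m_cf,\qquad W=w(u),\qquad K=t_c-r+1,\qquad Q=r-1-pt_c,$$
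$$D(t)=n-t-m_cq(t),\qquad \Delta(t)=m_c|F(t)-F_c|.$$
The definition of $t_c$, with $q(t_c-1)=q_c+f(t_c-1)$, gives $w(t_c-1)<1\le w(t_c)$. Since $D(t_c)=0$ and $D(t+1)-D(t)=w(t)-1$, the function $D$ is convex and nonnegative on $[0,u]$. Further,
$$\mathbb EZ_a(t)=D(t)+(a-a_c)q(t),\qquad t_c-a_c=m_cF_c.\tag{6.3}$$
Finally $Q>0$, $\ell=K/Q$, and
$$Q+pK=(r-1)(1-p),\qquad \frac{w(t_c+j)}{w(t_c+j-1)}=1+\frac{Q-pj}{K+j}\quad(K+j\ge1).\tag{6.4}$$

**Lemma 6.1.** *Suppose that $\Lambda\ge1+\delta$, where $\delta>0$.*

(i) *$W\ge(1+\Lambda)/2$ and $\ell\log W\le u-t_c+1$.*

(ii) *For $i\ge0$ we have $w(t_c-1-i)\le e^{-i/(1+\ell)}$ and $m_cF(t_c-i)\le(1+\ell)e^{-i/(1+\ell)}$.*

(iii) *There are constants $\ell_0,c_1>0$ such that, if $\ell\ge\ell_0$, then $\min(K,u-t_c)\ge2c_1\ell$, $m_cF_c\asymp\ell$, and*
$$w(t_c+j)=1+j/\ell+O(1/\ell+j^2/\ell^2),\qquad |j|\le c_1\ell.$$
*In all cases $1+\sigma^2\asymp1+\ell$.*

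(iv) *For $0\le t\le u$ and $j=t-t_c\neq0$,*
$$D(t)\ge c\,\frac{|j|(|j|-1)}{\ell+|j|},\qquad |j|+\Delta(t)\le C\big(1+D(t)+\sqrt{\ell D(t)}\big).\tag{6.5}$$

*Proof.* (i) Since $w-1\le(1-1/W)w$, we have
$$D(u)\le(1-1/W)m_cF(u)\le(1-1/W)m_cq(u).$$
As $n-u=m_cq(u)+D(u)$, this gives $\Lambda\le2W-1$. If $\ell>0$, the ratios in (6.4) are at most $1+1/\ell$ for $j\ge0$. Hence $W\le(1+1/\ell)^{u-t_c+1}$.

(ii) By (6.4), $w(t-1)\le w(t)\ell/(1+\ell)$ for $t\le t_c$. Iterate this from $w(t_c-1)<1$, and sum.

(iii) For large $\ell$, part (i) gives $u-t_c\ge c\ell\ge1$. Since $Q\ge p(u-t_c)$, we obtain $p\le Q$ and $pK=p\ell Q\le CQ^2$. By (6.4),
$$1\le p+(r-1)(1-p)\le2Q+CQ^2.$$
Hence $Q\ge c$ and $K\ge c\ell$. Now both $K$ and $Q/p$ are at least $c\ell$. So, for a small $c_1$ and $|j|\le c_1\ell$,
$$\frac{Q-pj}{K+j}=\frac1\ell\Big(1+O\Big(\frac{|j|}\ell\Big)\Big)\in\Big[\frac1{2\ell},\frac2\ell\Big].\tag{6.6}$$
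Together with $1\le w(t_c)\le1+1/\ell$, this gives the expansion of $w$. It also gives $m_cF_c=\sum_{t<t_c}w(t)\ge c\ell$. The remaining claims follow from (ii) and $q_c\ge1/2$.

(iv) Suppose first that $j<0$. By (ii), $1-w(t_c-1-i)\ge i/(1+\ell+i)$, and summing over $0\le i<|j|$ gives the first bound.

Now let $j\ge2$. If $\ell\ge\ell_0$, then (6.6) and monotonicity give $w(t_c+i)-1\ge c\min(i/\ell,1)$ for $0\le i\le u-t_c$, and we sum again. If $\ell<\ell_0$, note that $Q\ge2p$, so
$$w(t_c+1)-1\ge\frac{Q-p}{K+1}\ge\frac Q{2(K+1)}.$$
This is at least $1/(4\ell_0)$ if $K\ge1$. If $K=0$, then $Q\ge\max(1-p,2p)\ge2/3$, so it is at least $1/3$. In both cases $D(t)\ge c(j-1)$.

The second bound follows from the first and $\Delta(t)=|D(t)+j|$. ∎

**Lemma 6.2.** *If $y\to\infty$, then $W\to\infty$, $1+\ell+s=o(m_c)$, $q_c\to1$ and $m_c\sim n-u$. If also $r\to\infty$ and $\ell\to\infty$, then $\ell=o(K)$, and*
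$$m_cF(t_c+\lfloor v\ell\rfloor)/\ell\to e^v\quad\text{uniformly for }v\le0.\tag{6.7}$$

*Proof.* We have $m_c\ge n-u\ge y(1+s)$, and $W\to\infty$ by Lemma 6.1(i). By log-concavity, $w\ge\sqrt W$ on $[(t_c+u)/2,u]$. Since $\sum_tw(t)=m_c$, it follows that $u-t_c+1\le2m_c/\sqrt W=o(m_c)$. Lemma 6.1(i),(ii) now give $\ell=o(m_c)$ and $F_c\to0$. Therefore $m_c\sim n-t_c\sim n-u$.

Suppose that $r,\ell\to\infty$. By Lemma 6.1(i), $\ell=o(u-t_c)=o(Q/p)$, so $pK=o(Q^2)$. If $Q$ were bounded, (6.4) would force $p\to1$, contradicting $Q/p\to\infty$. Thus $Q\to\infty$ and $\ell=o(K)$. For $j=O(\ell)$, the ratios in (6.4) are therefore $1+(1+o(1))/\ell$. So $w(t_c+\lfloor v\ell\rfloor)\to e^v$ locally uniformly. Summing, and using Lemma 6.1(ii) for the tail, gives (6.7). ∎

*Proof of Proposition 3.3.* (i) Here $m_c\sim n$. For $1\ll t\ll1/p$ we have $w(t)\sim np^rt^{r-1}/(r-1)!$ and $m_cF(t)\sim tw(t)/r$. The claims follow from the monotonicity of $w$ on $[0,u]$ and from (6.3).

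(ii) We have $0\le t_c-a_c\le1+\ell=o(t_c)$, by Lemma 6.2 if $\ell\to\infty$ and trivially if $\ell$ is bounded. The claim about $\sigma$ is (6.7) with $v=0$.

Next, $\log(m_cp)=\log(np)+O(\log r)$. Indeed, $m_c\asymp n$ if $n\ge2\mu$, and otherwise $1\le W\le m_cp\le np\le2r$. Stirling's formula therefore gives, for integers $t\in[r-1,\mu]$,
$$\log w(t)=\log(np)-I(t)+O(\log r).$$
Moreover,
$$-I'(t)=\log\frac{t(1-p)}{t-r+1}\ge\frac{(r-1)(1-t/\mu)}t.$$
Hence $I(t)-I(t')\ge c_\epsilon r$ whenever $(1+\epsilon)t\le t'\le\mu$. Since $w(t_c-1)<1\le w(t_c)$, it follows that $t_c\sim t^\circ$.

(iii) Here $r(1-p)=p^2s^2\to\infty$. So $f(u)\sim1/(s\sqrt{2\pi})$ by Stirling's formula, and $W\asymp y$. If $s\le\mu-t=o(ps^2)$, then $t-r+1\sim ps^2$, and (6.1) gives
$$\log\frac{f(u)}{f(t)}\sim\frac{(\mu-t)^2}{2s^2}.$$
This applies to $\mu-t\sim(1\pm\epsilon)s\sqrt{2\log y}$. Hence $\mu-t_c\sim s\sqrt{2\log y}$ and $\ell\sim s^2/(\mu-t_c)\to\infty$. Finally, $t_c-a_c$ and $r/p-\mu$ are both $o(s)$, and $\sigma^2\sim\ell$ by (ii). ∎

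## 7. Approximation of the walk by its mean and proof of Theorem 3.1

Write $d=a-a_c=m_c-m$.

**Lemma 7.1.** *Suppose that $\Lambda\ge1+\delta$, and let $\eta(z)=C((1+\ell)/z^2+1/z)$ for a suitable $C$. If $m\le2m_c$ and $z\ge1$, then*
$$\mathbb P\big(|Z(t)-\mathbb EZ(t)|>(z+D(t))/4\text{ for some }t\le u\big)\le\eta(z).\tag{7.1}$$
*Moreover, $\mathbb P(A^*\le u)\le\eta(d)$ if $d\ge1$, and $\mathbb P(A^*>t_c)\le\eta(|d|)$ if $d\le-1$.*

*Proof.* For $i\ge0$, consider the $t\le u$ with $2^iz\le z+D(t)<2^{i+1}z$. For these $t$, Lemma 6.1 gives
$$mF(t)\le2m_cF_c+2\Delta(t)\le C(1+\ell+2^iz).$$
By Lemma 2.1(i), they contribute at most $C(1+\ell+2^iz)/(2^iz)^2$ to (7.1). Summing over $i$ proves (7.1).

If $d\ge1$, then $\mathbb EZ(t)\ge D(t)+d/2$ on $[0,u]$, and we take $z=d$. If $d\le-1$, then $Z(t_c)$ has mean at most $d/2$ and variance at most $m_cF_c+|d|$, and we use Chebyshev's inequality. ∎

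For the evolution after time $u$, put
$$m_+=\min(n,\lfloor1.1m_c\rfloor),\qquad t_1=u+\lfloor m_c/10\rfloor,\qquad \varepsilon=m_+f(t_1).$$

**Lemma 7.2.** *Suppose that $y\to\infty$. Then $q(t_1)\to0$ and $\varepsilon\to0$. W.h.p., $Z_a(t)\ge m_c/25$ for all $a\ge n-m_+$ and all $u<t\le t_1$.*

*Proof.* Let $t'=u+\lfloor m_c/20\rfloor$. By (6.2), Lemma 6.2 and Chebyshev's inequality, $q(t')\to0$. Since $f$ decreases after $u$, we have $f(t_1)\le q(t')/(t_1-t')$, so $\varepsilon\to0$.

By (6.2), $\mathbb EN_{m_+}(u+1)\le0.825m_c$, so $N_{m_+}(u+1)\le0.85m_c$ w.h.p. Since $n-t_1=(0.9+o(1))m_c$, the last claim follows from (2.1). ∎

*Proof of Theorem 3.1.* (i) Lemma 7.1 gives $A^*\le t_c$ w.h.p. Let $1\le j\le m_c$, and suppose that $i=t_c-a-j\ge0$. Then $m\le m_c+i+j$. The event $A^*>a+j$ implies $S(a+j)>j$. So, for large $n$, Markov's inequality and Lemma 6.1(ii) give
$$\mathbb P(A^*>a+j)\le\frac{1+\ell}j\Big(2+\frac i{1+\ell}\Big)e^{-i/(1+\ell)}\le\frac{2(1+\ell)}j.$$
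If $i<0$, this probability is $o(1)$. Thus $A^*-a=O_p(1+\ell)$, and $1+\ell=o(m_c)=o(m)$. The same bound with $j=\lceil\epsilon\ell\rceil$ proves the last assertion when $z=\infty$.

If $z<\infty$, then $m\sim m_c$ and $t_c-a\sim(1+z)\ell$. By (6.7) and Lemma 2.1(i),
$$Z(t_c+\lfloor v\ell\rfloor)/\ell=e^v-v-1-z+o_p(1)$$
uniformly for $-t_c/\ell\le v\le0$. The limit is strictly decreasing on $v\le0$ and vanishes at $v=\theta-1-z$. Since $A^*\le t_c$ w.h.p., we obtain $(A^*-a)/\ell\xrightarrow p\theta$.

(ii) Consider any $a$ with $m\le m_+$, and let $U=N(n-1)\sim\operatorname{Bin}(m,q(n-1))$. For $t_1\le t\le n-1$, the mean of $N(t)-U$ is at most $\varepsilon(n-1-t)$. By Lemma 2.1(ii), w.h.p.
$$0\le N(t)-U\le\sqrt\varepsilon\,(n-1-t)\quad\text{for all such }t.$$
By Lemma 7.2, w.h.p. $A^*>u$ implies $A^*>t_1$. If $A^*<n$, then $n-A^*=N(A^*)$. If $A^*=n$, then $Z(n-1)>0$, so $U=0$. Hence, w.h.p.,
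$$A^*>u\quad\Longrightarrow\quad U\le n-A^*\le\frac U{1-\sqrt\varepsilon}.\tag{7.2}$$
In case (ii), $A^*>u$ w.h.p. by Lemma 7.1. All the claims follow from (7.2), since $\mathbb EU=b$ and $q(n-1)\to0$.

(iii) By (i) we may assume that $d\ge-C(1+\sigma)$. Then $m\le m_+$, and (7.2) handles the event $A^*>u$.

Apply (7.1) with $z=\lambda(1+\sigma)$, where $\lambda$ is a large constant. Outside an event of probability $O(1/\lambda)$, every zero $t\le u$ of $Z$ has $D(t)\le z$. By (6.5) it then satisfies $|t-t_c|\le C\lambda(1+\ell)$. Since $t_c-a\le C(1+\ell)$, the result follows. ∎

## 8. Proof of Theorem 3.5

In this section $\liminf\Lambda>1$ and $\ell\to\infty$. Put $H=\ell^{1/3}$. We have $\sigma^2\asymp\ell$ and $m_c\ge c\ell$. By (6.5), for every constant $C$ there is $C'$ such that, for large $n$,
$$C\ell^{-2/5}\Delta(t)\le D(t)/8+C'\ell^{1/5},\qquad t\le u.\tag{8.1}$$
By Lemma 6.1(iii), locally uniformly in $v$, with $t=t_c+\lfloor vH^2\rfloor$,
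$$D(t)/H\to v^2/2,\qquad \Delta(t)/H^2\to|v|.\tag{8.2}$$
In particular, the left side of (8.1) is $o(H)$ when $t-t_c=O(H^2)$.

**Lemma 8.1.** *Suppose that $|d|,|k|\le\ell^{3/5}$, and write $Z(t)=Z(t_c)+D(t)+R(t)$. Conditioned on $Z(t_c)=k$, the following hold.*

(i) *For $H\le z\le\ell$,*
$$\mathbb P\big(|R(t)|>(z+D(t))/4\text{ for some }t\le u\big)\le C(H/z)^{3/2}.$$

(ii) *$(Z(t_c+\lfloor vH^2\rfloor)-k)/H\xrightarrow dX(v)$ locally uniformly, and $(\min_{t\le u}Z(t)-k)/H\xrightarrow d\min X$.*

*Proof.* We have $R(t)=S(t)-S(t_c)-m_c(F(t)-F_c)$. Under the conditioning, $S(t_c)=m_cF_c+k-d$ and $N(t_c)=m_cq_c-k$. Both numbers are at least $c\ell$. The $Y_i$ on the two sides of $t_c$ form independent samples of these sizes from the two conditional laws.

On each side, $|S(t)-S(t_c)|$ is therefore an empirical counting process with mean $(1+O(\ell^{-2/5}))\Delta(t)$. By (8.1), the conditional mean of $R(t)$ has absolute value at most $(z+D(t))/8$.

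Where $2^iz\le z+D(t)<2^{i+1}z$, (6.5) gives $\Delta(t)\le C(2^iz+\sqrt{\ell2^iz})$. By Lemma 2.1(i), the probability in (i) is at most
$$C\sum_{i\ge0}\Big(\frac1{2^iz}+\frac{\ell^{1/2}}{(2^iz)^{3/2}}\Big)\le C(H/z)^{3/2}.$$

The first claim in (ii) follows from (8.2) and Lemma 2.1(iii), with $L=H^2$. By (i) and (6.5), the minimum is attained within distance $O_p(H^2)$ of $t_c$, which gives the second claim. ∎

*Proof of Theorem 3.5.* It suffices to consider an arbitrary sequence $a=a(n)$. If $|d|>\ell^{3/5}/2$, Lemma 7.1 shows that the probability is within $O(\ell^{-1/5})=o(\sigma^{-1/3})$ of 0 or 1, as required.

Assume that $|d|\le\ell^{3/5}/2$. Then $Z(t_c)$ is a shifted binomial variable with mean $q_cd$ and variance $q_c^2\sigma^2(1+O(\ell^{-2/5}))$. The Berry–Esseen theorem gives
$$\mathbb P(Z(t_c)>0)=\Phi(x)+O(\ell^{-2/5}).$$
By the local limit theorem, $q_c\sigma\,\mathbb P(Z(t_c)=k)$ is bounded uniformly in $k$, and equals $\varphi(x)+o(1)$ for $k=O(H)$.

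Let $\psi(k)=\mathbb P(\min_{t\le u}Z(t)\le0\mid Z(t_c)=k)$. Then
$$\mathbb P(Z(t_c)>0)-\mathbb P(A^*>u)=\sum_{k\ge1}\mathbb P(Z(t_c)=k)\,\psi(k).$$
The terms with $k>\ell^{3/5}$ contribute $O(\ell^{-1/5})$, by Chebyshev's inequality. For the other terms, Lemma 8.1 gives $\psi(k)\le C\min(1,(H/k)^{3/2})$. It also gives $\psi(\lceil zH\rceil)\to\mathbb P(\min X\le-z)$ for almost every $z>0$. By dominated convergence, the sum equals
$$\frac H{q_c\sigma}\Big(\varphi(x)\int_0^\infty\mathbb P(\min X\le-z)\,dz+o(1)\Big).$$
The integral is $\kappa$, and $H/\sigma\asymp\sigma^{-1/3}$. This proves the expansion, and the other assertions follow from it. ∎

## 9. The number of generations

In this section $y\to\infty$ and $\ell\to\infty$, and again $H=\ell^{1/3}$.

### 9.1. Reduction to a single sequence

Different numbers of seeds lead to different orders of exploration, so one sequence $(Y_i)$ does not describe the generations for all $a$ at once. It does, however, describe $\tau_-$ and $\tau_+$.

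Let $\hat A$ be the least $a$ such that $Z_a>0$ on $[0,u]$, and put $\hat Z=Z_{\hat A}$. Let $T\le u$ be the first zero of $Z_{\hat A-1}$, and $T^*>u$ the first zero of $\hat Z$. Then $\hat Z(T)=1=\min_{t\le u}\hat Z(t)$.

Consider the sequence of *moves* that starts at 0 and ends at $T^*$, going from $t$ to $t+Z_{\hat A-1}(t)$ if $t<T$, and to $t+\hat Z(t)$ if $t\ge T$. Since $t+Z_a(t)$ is nondecreasing in $t$, this sequence visits $T$. A move from $t$ has length $\hat Z(t)$ or $\hat Z(t)-1$, and its length is always at least $\hat Z(t)/2$.

**Lemma 9.1.** *Let $M_-$ and $M_+$ be the numbers of moves before and after $T$, and let $A^*(A_0)$ be the final size with $A_0$ seeds. Then $(A_0,A^*(A_0),\tau_-+1,\tau_++1)$ has the same law as $(\hat A,T^*,M_-,M_+)$.*

*Proof.* Fix $a\ge1$. Explore from $a-1$ seeds, oldest vertex first, until the process stops. Then activate the vertex $n-a+1$ if it is still inactive, and continue, again oldest first.

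This is an admissible exploration. The number of unprocessed active vertices is $Z_{a-1}(t)$ in the first phase and $Z_a(t)$ in the second. In this coupling $\{A_0=a\}=\{\hat A=a\}$, and on this event the two vectors agree. Now sum over $a$. ∎

### 9.2. The bottleneck

**Lemma 9.2.** *Uniformly for $t\le u$, $\hat Z(t)\ge D(t)/2-O_p(H)$. Moreover, jointly and locally uniformly in $v$,*
$$(T-t_c)/H^2\xrightarrow dv_*,\qquad \hat Z(t_c+\lfloor vH^2\rfloor)/H\xrightarrow dX(v)-X(v_*).$$

*Proof.* Let $a_0=\lceil a_c\rceil$. Since $Z_{a_0}(t_c)=O_p(\sqrt\ell)$, Lemma 8.1 applies to the increments of $Z_{a_0}$ from time $t_c$ without conditioning.

By Lemma 7.1, $\hat A=a_0+O_p(\sqrt\ell)$. So w.h.p. the increments of $\hat Z$ and $Z_{a_0}$ between $t_c$ and $t$ differ by at most the number of $Y_i$ in that interval with $|i-(n-a_0)|\le\ell^{11/20}$. By Lemma 2.1(ii), w.h.p. this number is at most
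$$\ell^{3/5}|F(t)-F_c|\le C\ell^{-2/5}\Delta(t)$$
for all $t$. Using (8.1) and (8.2), we obtain
$$\hat Z(t)-\hat Z(t_c)\ge D(t)/2-O_p(H),\qquad (\hat Z(t_c+\lfloor vH^2\rfloor)-\hat Z(t_c))/H\xrightarrow dX(v).$$
Since $\hat Z(t_c)\ge1$, the first claim follows. As $\hat Z(T)=1$, (6.5) gives $T=t_c+O_p(H^2)$. The remaining claims follow because $T$ minimizes $\hat Z$ and $v_*$ is unique. ∎

Fix $V\ge1$, and let $J=\{t:|t-t_c|\le VH^2\}$. Let $\Gamma(k)$ be the largest value of $|t-T|$ over $t\in J$ with $\hat Z(t)\le k$, or 0 if there is no such $t$.

**Lemma 9.3.** *For integers $1\le k\le H$ and $1\le L\le H^2$,*
$$\mathbb P\big(|\hat A-a_c|\le V\sqrt\ell,\ T\in J,\ \Gamma(k)>L\big)\le C_V\,k/\sqrt L.$$

*Proof.* Constants in this proof may depend on $V$. Let $\mathcal F_t$ be generated by the events $\{Y_i=t'\}$ with $i\le n$ and $t'\le t$. For $|t-t_c|\le(V+1)H^2$ we have $D(t)=O(H)$ and $w(t)=1+O(1/H)$. We first prove two estimates for fixed $a$ with $|a-a_c|\le V\sqrt\ell+1$.

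(a) *Let $t'\in J$ be a stopping time with $Z_a(t')\le k$. Given $\mathcal F_{t'}$, the probability that $Z_a>0$ throughout $[t',t'+L]$ is at most $Ck/\sqrt L$.*

Given $\mathcal F_t$, the variable $Z_a(t+1)-Z_a(t)+1$ is $\operatorname{Bin}(n-t-Z_a(t),h)$, where $h=f(t)/q(t)=O(1/\ell)$. Moreover,
$$(n-t)h=w(t)\Big(1+\frac{D(t)}{m_cq(t)}\Big)\le1+C/H.$$
So, while it is positive, $Z_a$ is dominated by a walk with independent steps $\operatorname{Po}(\lambda)-1$, where $\lambda=1+C/H$. Started at $k$, that walk avoids 0 forever with probability at most $2k(\lambda-1)$. By the hitting time theorem [8], it first hits 0 at time $j$ with probability
$$\frac kj\,\mathbb P(\operatorname{Po}(\lambda j)=j-k)\le Ckj^{-3/2}.$$
Summing over $j>L$ proves (a).

(b) *With probability at most $CH/\sqrt\ell$, there is $t\in J$ with $0\le Z_a(t)\le H$.*

Let $t'$ be the first such time, and $t''=\max J$. Given $\mathcal F_{t'}$, the variable $Z_a(t'')$ has variance $O(H^2)$ and mean
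$$D(t'')+(Z_a(t')-D(t'))\,q(t'')/q(t')=O(H).$$
Thus $|Z_a(t'')|\le CH$ with conditional probability at least $1/2$. Unconditionally, $Z_a(t'')$ is a shifted binomial variable with variance at least $c\ell$. So this event has probability $O(H/\sqrt\ell)$, which proves (b).

Now suppose that $\hat A=a$, $T\in J$ and $\Gamma(k)>L$. Here $T$ is the first zero of $Z_{a-1}$, which is a stopping time. There are two cases.

*Case 1: $Z_a(t)\le k$ for some $t\in J$ with $t<T-L$.* Three events then occur in succession. First, $Z_{a-1}$ visits $[0,k]$ during $J$. Second, it stays positive for $L$ steps after the first such visit. Third, $Z_a$ stays positive for $\lfloor H^2\rfloor$ steps after $T$, starting from $Z_a(T)\le1$. By (b), (a) and the strong Markov property, the probability is at most
$$C\cdot\frac H{\sqrt\ell}\cdot\frac k{\sqrt L}\cdot\frac1H.$$

*Case 2: $Z_a(t)\le k$ for some $t\in J$ with $t>T+L$.* Now $T\in J$, and $Z_a$ stays positive for $L$ steps after $T$. It also stays positive for $\lfloor H^2\rfloor$ steps after its next visit to $[0,k]$. The probability is at most
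$$C\cdot\frac H{\sqrt\ell}\cdot\frac1{\sqrt L}\cdot\frac kH.$$

Summing over the $O(\sqrt\ell)$ values of $a$ completes the proof. ∎

**Proposition 9.4.** *Let $\nu_-$ and $\nu_+$ be the numbers of moves before and after $T$ that start within distance $\ell$ of $t_c$. Then $(\nu_-,\nu_+)/H\xrightarrow d(\mathcal I_-,\mathcal I_+)$, and $\mathcal I_\pm<\infty$ almost surely.*

*Proof.* We divide the moves into three classes according to their starting points.

*Moves outside $J$.* By Lemma 9.2 and (6.5), with probability tending to 1 as $V\to\infty$, every move from a point $t\le u$ outside $J$ has length at least $D(t)/8$. By (6.5) again, for $j\ge VH^2$,
$$\#\{\text{moves from }t\le u\text{ with }j\le|t-t_c|<2j\}\le C(1+\ell/j).\tag{9.1}$$
Summing over dyadic $j\le\ell$ gives at most $CH/V+O(\log\ell)$ moves.

*Moves in $J$ near $T$.* Let $0<\zeta<1$. Apply Lemma 9.3 to each $k=2^i\le\zeta H$, with $L=\lfloor k^{3/2}H^{1/2}\rfloor$. The error probabilities sum to $O_V(\zeta^{1/4})$. The conditions on $\hat A$ and $T$ in that lemma hold with probability tending to 1 as $V\to\infty$.

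Outside the exceptional events, the moves from $J$ with $k/2<\hat Z(t)\le k$ start within distance $L$ of $T$ and have length at least $k/4$. So there are $O(\sqrt{kH})$ of them. In total, $O(\sqrt\zeta H)$ moves start from $J$ with $\hat Z(t)\le\zeta H/2$.

All other moves from $J$ have length at least $\zeta H/4$, so $O(1+\zeta H)$ of them start within distance $\zeta^2H^2$ of $T$. Hence $O(\sqrt\zeta H)$ moves start in $J$ within that distance of $T$.

*The other moves in $J$.* By Skorokhod's theorem, we may assume that the convergence in Lemma 9.2 is almost sure. On the set $\{|v|\le V,\ |v-v_*|\ge\zeta^2\}$, the function $X(v)-X(v_*)$ is continuous and bounded away from 0. A move from $t_c+vH^2$, with $v$ in this set, increases $v$ by
$$(X(v)-X(v_*)+o(1))/H.$$
It thus covers $(1+o(1))/H$ of the integral of $1/(X-X(v_*))$. By monotonicity of $t+Z_a(t)$, the moves enter each interval of the set with overshoot $O(1/H)$. So the numbers of these moves on the two sides of $T$, divided by $H$, converge to the corresponding truncated integrals.

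The three estimates show that $\nu_\pm/H$ is tight. The truncated integrals are therefore bounded in probability, uniformly in $V$ and $\zeta$, so $\mathcal I_\pm<\infty$ almost surely. Letting $\zeta\to0$ and then $V\to\infty$ proves the convergence. ∎

### 9.3. The remaining generations

*Proof of Theorem 3.6.* (i) By Lemma 9.1, Proposition 9.4 and (3.1), it suffices to show that there are $O_p(\log n)$ other moves. For moves from $t\le u$, this follows from (9.1). W.h.p. $\hat A\ge n-m_+$, so Lemma 7.2 shows that only $O(1)$ moves start in $(u,t_1]$.

Let $t\ge t_1$. The number of $i\le m_+$ with $t<Y_i\le t+L$ is binomial with mean at most $\varepsilon L$. It is at least $L/2$ with probability at most $(2e\varepsilon)^{L/2}$. By a union bound, w.h.p. this happens for no $t\in[t_1,n]$ and no $L\ge\log n$.

A move from $t\ge t_1$ ends at distance $S_{n-\hat A}(T^*)-S_{n-\hat A}(t)$ from $T^*$. Each move therefore halves the distance to $T^*$ until it is below $\log n$, after which at most $\log n$ moves remain.

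(ii) Now $\ell\asymp t_c\asymp a_c$ and $m_c\sim n$. W.h.p. $T^*>t_1$, and then $n-T^*\le N_n(t_1)=o_p(n)$. Since $u=o(n)$, Lemma 9.1 shows that w.h.p. $A_0$ is also the least $a$ with $A^*>n/2$, which is the definition in [13].

For the upper bound, suppose first that $np<\log^2n$. Then $a_c\ge cn/\log^4n$, and (i) applies. If $np\ge\log^2n$, then $nq(t_1)\to0$, so w.h.p. only $O(1)$ moves start after $u$. For any constant $C$, Proposition 9.4 and (9.1) show that $O_p(H)$ moves start before $Ct_c$.

For $t_c\le t\le u$ we have $w(t)\ge(t/t_c)(1-p)^u\ge ct/t_c$. Hence $D(t)\ge ct^2/t_c$ for $Ct_c\le t\le u$, if $C$ is large. In this range each move at least squares $c't/t_c$, for a suitable $c'>0$. So there are $O(\log\log n)$ such moves.

For the lower bound, (3.1) and Proposition 9.4 show that $H/\tau$ is tight. This suffices if $a_c>\log^4n$. Otherwise $\hat A,T\le\log^5n$ w.h.p. Since $nF(t)\le np^rt^r\le t^r$, Lemma 2.1(ii) shows that w.h.p. $S_n(t)\le t^r\log n$ for all $t$. A move from $t$ then ends no later than $\max(t,\log^5n)^{r+1}$. Passing from $T$ to $u\ge n^{1/r}$ thus takes at least $c\log\log n$ moves. ∎

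## 10. Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* By Lemma 7.1 and (6.3), $A_0-t_c$ is tight. Fix an integer $k$ and let $a=t_c+k$. We may assume $a\ge0$, since otherwise both distribution functions vanish at $k$. Then $d=O(1)$, $m\sim m_c$, and
$$Z(t_c+j)=k-j+S(t_c+j),$$
which is positive for $j<k$.

By Poisson approximation of the multinomial law, any finite set of the variables $S(t_c+j)$ converges jointly to the sums $\sum_{i<j}\xi_i$. The lower tail of these sums is controlled by Lemma 6.1(ii).

By (6.5) and (7.1), $Z$ has a zero in $(t_c+L,u]$ with probability $O(1/L)$. There is w.h.p. no zero in $(u,t_c+L]$, since $S(u+1)\to\infty$ in probability. Letting $n\to\infty$ and then $L\to\infty$, we obtain
$$\mathbb P(A_0\le t_c+k)\to\mathbb P\Big(k-j+\sum_{i<j}\xi_i>0\text{ for all }j\Big),$$
which is the stated limit.

Now let $r\to\infty$. If $r(1-p)$ is bounded, then $w(r-1)=m_cp^r\to\infty$. So $t_c=r-1$, $\ell=0$, and the limit is constant. Otherwise $Q\to\infty$, by (6.4) and $\ell=O(1)$. If $\ell\to\ell_*>0$, the ratios in (6.4) tend to $1+1/\ell_*$. If $\ell\to0$, they tend to infinity. In that case at most one $\lambda_j$ is positive and finite, and the supremum takes at most two consecutive values. ∎

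*Proof of Theorem 4.2.* As in Remark 3.2, $s\to\infty$. Since $r\to\infty$, this forces $r(1-p)\to\infty$. Hence $(Y_1-r/p)/s\xrightarrow dN(0,1)$ by Lyapunov's theorem, and $sf(u)\to1/\sqrt{2\pi}$ by Stirling's formula. Also $(n-u)/s\to y_0$, which gives the limit of $\Lambda$.

Put $g(v)=v/\Phi(v-y_0)$. By Lemma 2.1(i), uniformly for $0\le v\le n/s$,
$$Z(\lfloor n-vs\rfloor)/s=v-z\Phi(v-y_0)+o_p(1).$$
The limit has the sign of $g(v)-z$. By (2.2), $(n-A^*)/s\xrightarrow pv(z)$ whenever $g$ is strictly increasing near $v(z)$.

The derivative $g'$ has the sign of $\chi(v)=\Phi(v-y_0)-v\varphi(v-y_0)$. Here
$$\chi(0)>0,\qquad \chi(\infty)=1,\qquad \chi'(v)=v(v-y_0)\varphi(v-y_0),\qquad \chi(y_0)=\frac12-\frac{y_0}{\sqrt{2\pi}}.$$
If $y_0\le\sqrt{\pi/2}$, then $g$ is strictly increasing on $[0,\infty)$, which proves (i).

Otherwise $g$ increases, decreases and increases again, with its local minimum at a point $v_c>y_0$. The largest root then jumps only at $z_c=g(v_c)$, and $g$ is strictly increasing near $v(z)$ for $z\ne z_c$. Finally, $t_c$ minimizes $(n-t)/q(t)$ over $t\le u$, with minimum value $m_c$. Hence $m_c/s\to z_c$ and $F_c\to1-\Phi(v_c-y_0)>0$, so $\sigma^2\asymp s$. ∎
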